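\documentclass[11pt]{amsart}

\usepackage{palatino, mathpazo}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\z}{{\bf z}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[Lam\'e curves and Hankel determinants]
{Lam\'e curves, Hankel determinants and pre-modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Lin and Wang that the addition map from the Lam\'e curve $\bar X_n$ to the torus $E$ has degree $\tfrac12 n(n+1)$, and that $\z_n = \zeta(\sum a_i) - \sum \zeta(a_i)$ generates the extension of function fields. The minimal polynomial of $\z_n$ is written down at the outset as a Hankel determinant of size $\lceil n/2 \rceil$. It is irreducible because no elliptic function has just one simple pole.

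As a consequence, the pre-modular form $Z_n$ which detects the solutions of $\triangle u + e^u = 8\pi n\,\delta_0$ on $E$ is obtained in closed form for every $n$.
\end{abstract}

\maketitle
\small
\tableofcontents
\normalsize
\setcounter{section}{-1}

\section{Introduction} \label{s:intro}

Fix an integer $n \ge 1$ and a torus $E = \CC/\Lambda$, where $\Lambda$ is spanned by $\omega_1 = 1$ and $\omega_2 = \tau$ with ${\rm Im}\,\tau > 0$. Let $\wp, \zeta, \sigma$ be its Weierstrass functions \cite{WW} and $\eta_j = \zeta(z + \omega_j) - \zeta(z)$. The mean field equation
\begin{equation} \label{e:MFE}
\triangle u + e^u = 8\pi n\, \delta_0 \quad \mbox{on $E$}
\end{equation}
is governed by two objects. The first is the set $X_n \subset {\rm Sym}^n E$ of those $a = \{a_1, \ldots, a_n\}$ which satisfy
\begin{gather}
a_i \notin E[2], \qquad a_i \ne \pm a_j \quad (i \ne j), \label{e:open} \\
\sum_{i=1}^n \wp'(a_i)\, \wp(a_i)^l = 0 \qquad (0 \le l \le n-2). \label{e:closed}
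\end{gather}
The second is the \emph{Hecke function} on $E^\times = E \setminus \{0\}$,
$$
Z(p; \tau) = \zeta(p) - r\eta_1 - s\eta_2, \qquad p = r\omega_1 + s\omega_2, \quad r, s \in \RR .
$$
The setting is provided by two results of Chai, Lin and Wang \cite[Theorems 0.3, 0.6 and 0.7]{CLW}. \smallskip

(A) \emph{The closure $\bar X_n$ of $X_n$, called the Lam\'e curve, is an irreducible projective curve, and $\bar X_n \setminus X_n$ is finite.} \smallskip

(B) \emph{The solutions of \eqref{e:MFE} are the members of the scaling families
$$
u = \log \frac{8 e^{2\lambda} |f_a'|^2}{(1 + e^{2\lambda} |f_a|^2)^2} \quad (\lambda \in \RR), \qquad
f_a(z) = e^{2z \sum \zeta(a_i)} \prod_{i=1}^n \frac{\sigma(z - a_i)}{\sigma(z + a_i)},
$$
where $a$ runs over the points of $X_n$ with $\sum Z(a_i) = 0$.} \smallskip

To turn the last condition into one equation on $E$, Lin and Wang \cite{LW} studied the \emph{addition map} $\sigma_n \colon \bar X_n \to E$ and the rational function $\z_n$ given by
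$$
\sigma_n(a) = \sum_{i=1}^n a_i, \qquad \z_n(a) = \zeta\Big(\sum_{i=1}^n a_i\Big) - \sum_{i=1}^n \zeta(a_i).
$$
Their main theorem \cite[Theorem 2.2]{LW} says that $\z_n$ generates $K(\bar X_n)$ over $K(E)$, with a weighted homogeneous minimal polynomial of degree $\tfrac12 n(n+1)$ defined over $\QQ$. We reprove it by exhibiting this polynomial.

For $p \in \CC \setminus \Lambda$ and a variable $T$, put $k = T - \zeta(p)$ and define $\mu_m$ by
\begin{equation} \label{e:phi}
\varphi(z) := e^{kz}\, \frac{\sigma(z + p)}{\sigma(z)\, \sigma(p)} = \frac1z + \sum_{m \ge 0} \mu_m \frac{z^m}{m!}.
\end{equation}
Let $J = \{n-1, n-3, \ldots\}$ be the set of integers $0 \le j \le n-1$ with $j \equiv n-1 \pmod 2$, and set
\begin{equation} \label{e:W}
W_n(T; p) := \frac{\det (\mu_{i+j})_{i, j \in J}}{\det \big(\frac{1}{i+j+1}\big)_{i, j \in J}}.
\end{equation}
We give $T, \wp(p), \wp'(p), g_2, g_3$ the weights $1, 2, 3, 4, 6$.

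\begin{theorem}[$=$ Lemma \ref{l:monic} $+$ Theorem \ref{t:prim}] \label{t:main}
The polynomial $W_n$ lies in $\QQ[g_2, g_3, \wp(p), \wp'(p)][T]$. It is monic in $T$ and weighted homogeneous, of degree and weight $\tfrac12 n(n+1)$. For every $\tau$,
$$
K(\bar X_n) = K(E)(\z_n), \qquad \deg \sigma_n = \tfrac12 n(n+1),
$$
and $W_n$ is the minimal polynomial of $\z_n$ over $K(E)$. In particular $\z_n$ is integral over $E^\times$.
\end{theorem}

The application to \eqref{e:MFE}, which is \cite[Theorem 0.3]{LW}, comes with it.

\begin{theorem}[$=$ Corollary \ref{c:premod} $+$ Theorem \ref{t:zeros}] \label{t:corr}
The function $Z_n(p; \tau) := W_n(Z(p; \tau); p)$ is pre-modular of weight $\tfrac12 n(n+1)$. The scaling families of solutions of \eqref{e:MFE} are in bijection with the pairs $\pm p \in E \setminus E[2]$ at which $Z_n(p; \tau) = 0$.
\end{theorem}

In \cite{LW} the degree is computed first. The computation combines the Theorem of the Cube with an analysis of $\bar X_n$ at infinity and at its singular points, and with a count of the Lam\'e functions of each species. Primitivity is then derived from a fourth order differential equation, and rationality from elimination theory. Chen, Kuo and Lin extended the theorem to Treibich--Verdier potentials. They shortened the use of the fourth order equation considerably \cite[Lemma 2.3]{CKL2}, and found the degree by degenerating an equation with two extra singular points \cite{CKL1}. Chou, Wang and Wu \cite{CWW} have recently obtained a degree formula for general configurations of poles.

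Here no separate computation of the degree is needed. The equations of $X_n$ are \emph{linear} conditions on a function with zeros at the points $-a_i$, and $W_n$ is the determinant of this linear system (\S\ref{s:fibers}). Its degree, weight and rationality can be read off from the entries. In the variable $k$ the polar part of the matrix at $p = 0$ has rank one, and this forces $W_n$ to be irreducible (\S\ref{s:prim}). Beyond textbook facts, the proof of Theorem \ref{t:main} uses only (A), which is already needed to speak of $K(\bar X_n)$. The Lam\'e equation does not appear. Neither do the singularities of $\bar X_n$, so the auxiliary statement on nodes in \cite[Theorem 1.3]{LW} is not used, and we do not reprove it.

Several ingredients are borrowed. Expanding in derivatives of $\varphi$ is the classical Hermite--Krichever ansatz (see \cite{Maier, Takemura}). Replacing a differential equation by vanishing conditions on Laurent coefficients is the method of Chalykh, Etingof and Oblomkov \cite{CEO}; see also \cite{DG}. The expansion \eqref{e:logder} is from \cite{CLW}, and the odd elliptic function in Proposition \ref{p:fiber} is the one used in \cite{LW, CKL2}. Lemma \ref{l:pole} says that $W_n$ is a \emph{tangential polynomial} in the sense of Treibich \cite{Treibich}. Its use for irreducibility follows the theory of Krichever and Treibich--Verdier \cite{Krichever, TV}, in which $\tfrac12 n(n+1)$ is also known as the degree of the cover attached to the Lam\'e potential. No result of that theory is assumed. What we have not found in the literature is formula \eqref{e:W} and the deduction of the whole theorem from it.

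Theorem \ref{t:corr} is proved in \S\ref{s:premod}. In \S\ref{s:explicit} we recover by hand the polynomial $W_4$, for which \cite{LW} reports hours of machine computation.

\section{The fibers of $\sigma_n \colon \bar X_n \to E$} \label{s:fibers}

In this section the points of $X_n$ over $p \notin E[2]$ are matched with the roots of $W_n(T; p)$. From now on $d = \tfrac12 n(n+1)$.

\begin{lemma} \label{l:monic}
Formula \eqref{e:W} defines an element of $\QQ[g_2, g_3, \wp(p), \wp'(p)][T]$ which is homogeneous of weight $d$ and monic of degree $d$ in $T$.
\end{lemma}

\begin{proof}
Taylor's formula for $\log \sigma$ at $p$ gives
\begin{equation} \label{e:gen}
z \varphi(z) = \frac{z}{\sigma(z)} \exp \Big( Tz - \sum_{l \ge 2} \wp^{(l-2)}(p) \frac{z^l}{l!} \Big).
\end{equation}
Both $\wp^{(l-2)}(p)$ and the coefficient of $z^l$ in $z/\sigma(z)$ are elements of weight $l$ of $\QQ[g_2, g_3, \wp(p), \wp'(p)]$. So $\mu_m$ is a polynomial in $T$ over this ring, homogeneous of weight $m+1$, with leading term $T^{m+1}/(m+1)$. Hence $\det(\mu_{i+j})$ is homogeneous of weight
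$$
\sum_{j \in J} \big((j+1) + j\big) = n + (n-1) + \cdots + 1 = d,
$$
and its coefficient of $T^d$ is the denominator in \eqref{e:W}. That number is positive, being the Gram determinant of the monomials $t^j$, $j \in J$, in $L^2[0,1]$.
\end{proof}

For $a \in \CC^n$ and $k \in \CC$, write $[a]$ for the image of $a$ in ${\rm Sym}^n E$, and put
$$
\psi_{a,k}(z) = e^{kz} \prod_{i=1}^n \frac{\sigma(z + a_i)}{\sigma(z)}.
$$
If $\sum a_i = p$, the transformation law of $\sigma$ shows that $\psi_{a,k}$ satisfies
\begin{equation} \label{e:mult}
\psi(z + \omega_j) = e^{k\omega_j + p\eta_j}\, \psi(z), \qquad j = 1, 2.
\end{equation}
The reflected function $\psi^*(z) := (-1)^n \psi(-z)$ has the inverse multipliers.

\begin{definition}
A function $\psi$ with a pole of order at most $n$ at $0$ is \emph{admissible} if $\psi - \psi^* = O(z^{n+1})$. Equivalently, its Laurent series has no terms in $z^{-n+1}, z^{-n+3}, \ldots, z^{n-1}$.
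\end{definition}

\begin{lemma} \label{l:adm}
For $\psi = \psi_{a,k}$ the following are equivalent:
\begin{itemize}
\item[(i)] $\psi$ is admissible and $\psi \ne \psi^*$;
\item[(ii)] $[a] \in X_n$ and $k = -\sum \zeta(a_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that (i) implies \eqref{e:open}. Put $h = \psi - \psi^*$. The Wronskian
$$
C = \psi' \psi^* - \psi\, (\psi^*)' = \psi h' - \psi' h
$$
is elliptic and holomorphic off $\Lambda$. It is bounded at $0$ because $\psi = O(z^{-n})$ and $h = O(z^{n+1})$, so it is constant. If $C = 0$, then $h$ is a non-zero multiple of $\psi$, which is impossible as ${\rm ord}_0\, \psi \le 0$. Thus $C \ne 0$. It follows that no $a_i$ lies in $\Lambda$, since otherwise $\psi = O(z^{1-n})$ and $C = O(z)$. It also follows that the zeros $-a_i$ of $\psi$ are simple, and that none of them is one of the zeros $a_1, \ldots, a_n$ of $\psi^*$. This is \eqref{e:open}.

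We may therefore assume \eqref{e:open} in both directions. Then $f = \psi/\psi^*$ has polar divisor $[a]$, so $\psi \ne \psi^*$. Also ${\rm ord}_0\, \psi^* = -n$ and $f(0) = 1$. Hence $\psi$ is admissible if and only if $f - 1 = O(z^{2n+1})$, that is, $f'/f = O(z^{2n})$. By the addition formula for $\zeta$, near $z = 0$ we have
\begin{equation} \label{e:logder}
\begin{split}
\frac{f'}{f} &= 2k + \sum_i \big(\zeta(z + a_i) - \zeta(z - a_i)\big) \\
&= 2\Big(k + \sum_i \zeta(a_i)\Big) - \sum_i \frac{\wp'(a_i)}{\wp(z) - \wp(a_i)} \\
&= 2\Big(k + \sum_i \zeta(a_i)\Big) - \sum_{l \ge 0} \frac{\sum_i \wp'(a_i)\, \wp(a_i)^l}{\wp(z)^{l+1}}.
\end{split}
\end{equation}
As $\wp(z)^{-l-1}$ has order $2l+2$ at $0$, this is $O(z^{2n})$ exactly when $k = -\sum \zeta(a_i)$ and \eqref{e:closed} holds.
\end{proof}

\begin{lemma} \label{l:det}
Let $p \in \CC \setminus \Lambda$, $T \in \CC$ and $k = T - \zeta(p)$. Then $W_n(T; p) = 0$ if and only if $\psi_{a,k}$ is admissible for some $a \in \CC^n$ with $\sum a_i = p$.
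\end{lemma}

\begin{proof}
Let $V$ be the space of meromorphic solutions of \eqref{e:mult} whose poles lie in $\Lambda$ and have order at most $n$. Division by $\varphi \in V$ identifies $V$ with the $n$-dimensional space of elliptic functions whose poles are bounded by the divisor $(n-1)[0] + [-p]$. Factoring these into $\sigma$ functions (Abel's theorem), we see that the non-zero elements of $V$ are the $c\, \psi_{a,k}$ with $c \ne 0$ and $\sum a_i = p$.

On the other hand, the derivatives
$$
\varphi^{(j)}(z) = \frac{(-1)^j j!}{z^{j+1}} + \sum_{i \ge 0} \mu_{i+j} \frac{z^i}{i!}, \qquad 0 \le j \le n-1,
$$
lie in $V$ and have distinct pole orders, so they form a basis. Consider the conditions for $\sum c_j \varphi^{(j)}$ to be admissible. Those on negative powers of $z$ say that $c_j = 0$ for $j \notin J$. The others then read
$$
\sum_{j \in J} \mu_{i+j}\, c_j = 0, \qquad i \in J.
$$
This system has a non-zero solution if and only if $W_n(T; p) = 0$.
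\end{proof}

\begin{proposition} \label{p:fiber}
For $p \in E \setminus E[2]$, the function $\z_n$ maps $X_n \cap \sigma_n^{-1}(p)$ bijectively onto the set of roots of $W_n(T; p)$.
\end{proposition}

\begin{proof}
Lift $p$ to $\CC$. If $\sum a_i = p$ then $\psi_{a,k} \ne \psi_{a,k}^*$, for equality of their divisors would give $[a] = [-a]$ and $2p \in \Lambda$. By Lemmas \ref{l:det} and \ref{l:adm}, $T$ is therefore a root if and only if there is an $a$ with $\sum a_i = p$, $[a] \in X_n$ and $T - \zeta(p) = -\sum \zeta(a_i)$. The last equation is $T = \z_n(a)$.

Suppose that $a$ and $b$ both have these properties for the same $T$. Then $\psi = \psi_{a,k}$ and $\chi = \psi_{b,k}$ are admissible and have the same multipliers. So
$$
\psi \chi^* - \chi \psi^* = \chi\, (\psi - \psi^*) - \psi\, (\chi - \chi^*)
$$
is elliptic, holomorphic off $\Lambda$, and $O(z)$ at $0$. It thus vanishes identically. Comparing the polar divisors of $\psi/\psi^* = \chi/\chi^*$ gives $[a] = [b]$.
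\end{proof}

\section{The minimal polynomial of $\z_n$} \label{s:prim}

We now let $p$ vary, with $\tau$ fixed, and regard $W_n$ as an element of $K(E)[T]$.

\begin{lemma} \label{l:pole}
The coefficients of $W_n(k + \zeta(p); p)$, as a polynomial in $k$, have at most simple poles at $p = 0$.
\end{lemma}

\begin{proof}
Write $\sigma(z) = z S(z)$, so that $S(0) = 1$. The function
$$
F(z, p) := \frac{\sigma(z + p)}{\sigma(z) \sigma(p)} - \frac1z - \frac1p = \frac{z + p}{zp} \Big( \frac{S(z + p)}{S(z) S(p)} - 1 \Big)
$$
is holomorphic near $(0,0)$, because the last factor vanishes on both axes. Since $\varphi - 1/z = e^{kz}/p + (e^{kz} - 1)/z + e^{kz} F$, we get
$$
\mu_{i+j} = \frac{k^i k^j}{p} + \nu_{i+j},
$$
where $\nu_m$ is a polynomial in $k$ with coefficients holomorphic at $p = 0$. The matrix $(k^i k^j)$ has rank one. So when $\det(\mu_{i+j})$ is expanded by linearity in the columns, every term containing $1/p$ more than once is zero.
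\end{proof}

\begin{proposition} \label{p:irred}
$W_n$ is irreducible in $K(E)[T]$.
\end{proposition}

\begin{proof}
For a monic polynomial $P$ with coefficients meromorphic near a point $q$, let $m_q(P) \ge 0$ be the largest pole order of a coefficient at $q$. Gauss's lemma says that $m_q(PQ) = m_q(P) + m_q(Q)$.

Suppose that $W_n = PQ$ with $P, Q \in K(E)[T]$ monic of positive degree. For $q \ne 0$ we have $m_q(W_n) = 0$, so the coefficients of $P$ and $Q$ are holomorphic on $E^\times$. At $q = 0$ we first substitute $T = k + \zeta(p)$, which keeps the polynomials monic. By Lemma \ref{l:pole} the product now has $m_0 \le 1$. Hence one factor, say $P(k + \zeta(p))$, has $m_0 = 0$.

Write $P = T^e + b(p) T^{e-1} + \cdots$ with $e \ge 1$. Then
$$
P(k + \zeta(p)) = k^e + \big(e\, \zeta(p) + b(p)\big) k^{e-1} + \cdots,
$$
so $e\, \zeta + b$ is holomorphic at $0$. The elliptic function $b$ thus has exactly one pole on $E$, with residue $-e \ne 0$. This contradicts the residue theorem.
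\end{proof}

\begin{theorem} \label{t:prim}
The minimal polynomial of $\z_n$ over $K(E)$ is $W_n$. Moreover, $\deg \sigma_n = d$ and $K(\bar X_n) = K(E)(\z_n)$.
\end{theorem}

\begin{proof}
By Proposition \ref{p:fiber} the image of $\sigma_n$ contains $E \setminus E[2]$. So $\sigma_n$ is non-constant, and hence finite by (A). The same proposition gives $W_n(\z_n(a); \sigma_n(a)) = 0$ for all but finitely many $a \in \bar X_n$. Being monic and irreducible, $W_n$ is the minimal polynomial of $\z_n$.

A general fiber of $\sigma_n$ consists of $\deg \sigma_n$ points and lies in $X_n$. By Proposition \ref{p:fiber} it has at most $d$ points. Therefore
$$
d = [K(E)(\z_n) : K(E)] \le [K(\bar X_n) : K(E)] = \deg \sigma_n \le d,
$$
and equality holds throughout.
\end{proof}

Together with Lemma \ref{l:monic}, this proves Theorem \ref{t:main}.

\section{Zeros of $Z_n(p; \tau)$} \label{s:premod}

As in \cite{LW}, a function of $(p, \tau)$ is \emph{pre-modular} of a given weight if its value at $p = r + s\tau$ is a modular form of that weight for $\Gamma(N)$, for each fixed $(r, s) \in \frac1N \ZZ^2 \setminus \ZZ^2$. Hecke \cite{Hecke} proved that $Z$ is pre-modular of weight $1$. Classically, so are $\wp(p), \wp'(p), g_2, g_3$, with weights $2, 3, 4, 6$. Lemma \ref{l:monic} now gives

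\begin{corollary} \label{c:premod}
$Z_n(p; \tau) = W_n(Z(p; \tau); p)$ is pre-modular of weight $d$.
\end{corollary}

\begin{theorem} \label{t:zeros}
The addition map restricts to a bijection
$$
\Big\{ a \in X_n \Bigm| \sum Z(a_i) = 0 \Big\} \longrightarrow \{ p \in E \setminus E[2] \mid Z_n(p; \tau) = 0 \}.
$$
Two points $a, b$ of the first set define the same scaling family in {\rm (B)} if and only if $b = \pm a$.
\end{theorem}

\begin{proof}
Let $a$ be in the first set. Lift it to $\CC^n$ and write $p = \sum a_i = r\omega_1 + s\omega_2$ with $r, s \in \RR$. Then $k := -\sum \zeta(a_i) = -r\eta_1 - s\eta_2$. By Legendre's relation $\eta_1 \omega_2 - \eta_2 \omega_1 = 2\pi i$, the multipliers \eqref{e:mult} of $\psi = \psi_{a,k}$ are $e^{2\pi i s}$ and $e^{-2\pi i r}$. If $p \in E[2]$ they are $\pm 1$, and so they are shared by $\psi^*$. Then $(\psi - \psi^*)^2$ is elliptic. By Lemma \ref{l:adm} it has no poles, vanishes at $0$, and is not identically zero, which is absurd. Hence $p \notin E[2]$.

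For any $a \in X_n$ with $p = \sigma_n(a) \notin E[2]$ we have $\sum Z(a_i) = Z(p) - \z_n(a)$. By Proposition \ref{p:fiber}, the fiber over $p$ contains a point of $X_n$ with $\z_n(a) = Z(p)$ if and only if $Z_n(p; \tau) = 0$, and that point is unique. This gives the bijection.

Since $f_{-a} = 1/f_a$, the points $\pm a$ define the same family. Conversely, let $a$ and $b$ give a common solution $u$. Then $f_a$ and $f_b$ both have Schwarzian derivative $u_{zz} - \tfrac12 u_z^2$, so $f_b = M \circ f_a$ for a M\"obius map $M$. The multipliers of $f_a = (-1)^n \psi^*/\psi$ are $e^{-4\pi i s}$ and $e^{4\pi i r}$, and one of them, say $\epsilon$, is not $1$. If $\epsilon'$ is the corresponding multiplier of $f_b$, then $M(\epsilon w) = \epsilon' M(w)$. Hence $\epsilon' \ne 1$ and $M$ preserves $\{0, \infty\}$. So $f_b = c f_a^{\pm 1}$ and $b = \pm a$.
\end{proof}

In view of (B), Theorem \ref{t:corr} follows.

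\begin{remark}
Complex $r, s$ need no further work. Let $p = r + s\tau \notin E[2]$. By Proposition \ref{p:fiber}, $W_n(\zeta(p) - r\eta_1 - s\eta_2; p) = 0$ if and only if some $a \in \CC^n$ with $[a] \in X_n$ satisfies $\sum a_i = p$ and $\sum \zeta(a_i) = r\eta_1 + s\eta_2$. This is the monodromy version \cite[Theorem 3.5]{LW} of Theorem \ref{t:corr}.
\end{remark}

\section{Explicit formulas for $n \le 4$} \label{s:explicit}

This section is not needed for the proofs. Write $\wp = \wp(p)$ and $\wp' = \wp'(p)$. Only the $\mu_m$ with $m$ even occur in \eqref{e:W}. From \eqref{e:gen} and $\log (z/\sigma(z)) = \frac{1}{240} g_2 z^4 + \frac{1}{840} g_3 z^6 + O(z^8)$ we find $\mu_0 = T$ and
\begin{align*}
3\mu_2 &= T^3 - 3\wp T - \wp', \\
5\mu_4 &= T^5 - 10\wp T^3 - 10\wp' T^2 + (3g_2 - 15\wp^2) T - 2\wp\wp', \\
7\mu_6 &= T^7 - 21\wp T^5 - 35\wp' T^4 + (21 g_2 - 105\wp^2) T^3 - 42\wp\wp' T^2 \\
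&\qquad + (20 g_3 - 7 g_2 \wp - 35\wp^3) T - 3(\wp^2 + g_2)\wp'.
\end{align*}

\begin{example}
We have $W_1 = \mu_0$ and $W_2 = 3\mu_2$. For $n = 3$ we have $J = \{0, 2\}$, so $W_3 = \tfrac{45}{4}(\mu_0 \mu_4 - \mu_2^2)$. This equals
$$
T^6 - 15\wp T^4 - 20\wp' T^3 + (\tfrac{27}{4} g_2 - 45\wp^2) T^2 - 12\wp\wp' T - \tfrac54 \wp'^2.
$$
The resulting forms $Z_2$ and $Z_3$ go back to Dahmen \cite{Dahmen}.
\end{example}

\begin{example}
For $n = 4$ we have $J = \{1, 3\}$, so $W_4 = \tfrac{525}{4}(\mu_2 \mu_6 - \mu_4^2)$. Multiplying out and using $\wp'^2 = 4\wp^3 - g_2 \wp - g_3$ gives
\begin{align*}
W_4 &= T^{10} - 45\wp T^8 - 120\wp' T^7 + (\tfrac{399}{4} g_2 - 630\wp^2) T^6 - 504\wp\wp' T^5 \\
&\quad - \tfrac{15}{4}(280\wp^3 - 49 g_2 \wp - 115 g_3) T^4 + 15(11 g_2 - 24\wp^2)\wp' T^3 \\
&\quad - \tfrac94 (140\wp^4 - 245 g_2 \wp^2 + 190 g_3 \wp + 21 g_2^2) T^2 \\
&\quad - (40\wp^3 - 163 g_2 \wp + 125 g_3)\wp' T + \tfrac34 (25 g_2 - 3\wp^2)\wp'^2.
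\end{align*}
This agrees term by term with the polynomial extracted from a resultant in \cite[\S 4]{LW}.
\end{example}

\begin{thebibliography}{99}

\bibitem{CLW} C.-L.~Chai, C.-S.~Lin and C.-L.~Wang, \emph{Mean field equations, hyperelliptic curves and modular forms: I}, Camb. J. Math. \textbf{3} (2015), 127--274.

\bibitem{CEO} O.~Chalykh, P.~Etingof and A.~Oblomkov, \emph{Generalized Lam\'e operators}, Comm. Math. Phys. \textbf{239} (2003), 115--153; arXiv:math/0212029.

\bibitem{CKL1} Z.~Chen, T.-J.~Kuo and C.-S.~Lin, \emph{The geometry of generalized Lam\'e equation, I}, J. Math. Pures Appl. \textbf{127} (2019), 89--120; arXiv:1708.05306.

\bibitem{CKL2} Z.~Chen, T.-J.~Kuo and C.-S.~Lin, \emph{The geometry of generalized Lam\'e equation, II: Existence of pre-modular forms and application}, J. Math. Pures Appl. \textbf{132} (2019), 251--272; arXiv:1807.07745.

\bibitem{CWW} Y.-C.~Chou, C.-L.~Wang and P.-S.~Wu, \emph{A theory of generalized Lam\'e curves}, arXiv:2604.21880.

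\bibitem{Dahmen} S.~Dahmen, \emph{Classical and modular methods applied to Diophantine equations}, Ph.D. thesis, Utrecht University, 2008.

\bibitem{DG} J.~J.~Duistermaat and F.~A.~Gr\"unbaum, \emph{Differential equations in the spectral parameter}, Comm. Math. Phys. \textbf{103} (1986), 177--240.

\bibitem{Hecke} E.~Hecke, \emph{Zur Theorie der elliptischen Modulfunktionen}, Math. Ann. \textbf{97} (1927), 210--242.

\bibitem{Krichever} I.~M.~Krichever, \emph{Elliptic solutions of the Kadomtsev--Petviashvili equation and integrable systems of particles}, Funct. Anal. Appl. \textbf{14} (1980), 282--290.

\bibitem{LW} C.-S.~Lin and C.-L.~Wang, \emph{Mean field equations, hyperelliptic curves and modular forms: II}, J. \'Ec. polytech. Math. \textbf{4} (2017), 557--593. Statement numbers refer to arXiv:1502.03295, version dated September 20, 2016.

\bibitem{Maier} R.~S.~Maier, \emph{Lam\'e polynomials, hyperelliptic reductions and Lam\'e band structure}, Philos. Trans. Roy. Soc. A \textbf{366} (2008), 1115--1153.

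\bibitem{Takemura} K.~Takemura, \emph{The Heun equation and the Calogero--Moser--Sutherland system IV: the Hermite--Krichever Ansatz}, Comm. Math. Phys. \textbf{258} (2005), 367--403.

\bibitem{Treibich} A.~Treibich, \emph{Tangential polynomials and elliptic solitons}, Duke Math. J. \textbf{59} (1989), 611--627.

\bibitem{TV} A.~Treibich and J.-L.~Verdier, \emph{Solitons elliptiques}, The Grothendieck Festschrift, Vol.~III, Birkh\"auser, 1990, 437--480.

\bibitem{WW} E.~T.~Whittaker and G.~N.~Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
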